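# Constructing l-bits from time-averaged local operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many-body localization is described by two kinds of conserved quantities: dressed spins ("l-bits") and infinite-time averages of local operators. Chandran, Kim, Vidal and Abanin argued that local l-bits make the time averages local. Here we determine when the converse holds. We prove that a spin-1/2 chain with nondegenerate spectrum has a complete set of l-bits, exponentially localized in Hilbert–Schmidt norm, if and only if its time-averaged Pauli strings are exponentially localized and its eigenstates cluster exponentially. The result needs no small parameter and no assumption on level spacings. It also holds for disorder averages, so rare regions are allowed. We then show that the converse is false in operator norm. We construct a chain with product eigenstates in which every time-averaged local operator is exponentially localized, yet no nontrivial two-valued conserved quantity is localized.

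## I. Introduction

An isolated interacting system usually acts as its own bath and forgets the local details of its initial state. Many-body localized (MBL) systems are the exception. Their memory is attributed to l-bits $\tau_j^\nu=U\sigma_j^\nu U^\dagger$, $\nu=x,y,z$, where $U$ is a quasi-local unitary that diagonalizes the Hamiltonian [1].

To write down l-bits for $N$ spins, one must choose labels and phases for $2^N$ eigenstates, and a poor choice destroys locality. Chandran, Kim, Vidal and Abanin [2] avoided this choice. They argued that, when a quasi-local $U$ exists, the time average of any local operator is a local integral of motion (LIOM). These LIOMs are unique and measurable, but they do not form a Pauli algebra. Does their locality certify that l-bits exist?

To our knowledge, earlier work does not answer this question. There are numerical procedures for building l-bits [3], but they carry no guarantee of locality. Following Imbrie [4], two recent works prove that l-bits exist at strong disorder under a level-spacing assumption [5,6]. Ref. [6] also treats heavy-tailed weak bonds without that assumption and derives many consequences of l-bits. Nachtergaele and Reschke [7] distinguish l-bits from time-averaged LIOMs and obtain the latter from a zero-velocity Lieb–Robinson bound. The structure theory of approximately local maps in Ref. [8] concerns invertible maps, and time averaging is not invertible.

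In this Article we answer the question in both standard norms. In the Hilbert–Schmidt norm, which is the one used in the numerics of Ref. [2], local time averages and clustering are together necessary and sufficient for l-bits. In operator norm they are not sufficient, because of a topological obstruction.

## II. Many-body localization and two kinds of integrals of motion

Consider $N$ spins-1/2 with a possibly random Hamiltonian $H$ whose spectrum is almost surely simple. We assume nothing else about $H$. The random-field XXZ chain of Ref. [2] qualifies, since its discriminant is a nonzero polynomial in the fields. Let $\Omega$ be the eigenbasis, $\mathrm{Av}$ the uniform average over $\Omega$, and $\mathbb E$ the disorder average. The time average is

$$\bar O=\lim_{T\to\infty}\frac1T\int_0^T e^{iHt}Oe^{-iHt}dt=\sum_{a\in\Omega}\langle a|O|a\rangle\,|a\rangle\langle a| .$$

We use $\|X\|_2^2=2^{-N}\mathrm{Tr}X^\dagger X$, the operator norm $\|X\|$, and the trace norm $\|X\|_1$. Let $\mathcal A_I$ be the algebra of operators supported in $I$. Let $P_I$ be the orthogonal projection onto it, which is the normalized partial trace. We write $I^r$ for $I$ enlarged by $r$ sites on each side. Sites outside the chain are treated as one-dimensional.

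For pure states $a,b$ and a buffer $B=(u,v]$, define

$$D_I(a,b)=\|\rho^a_I-\rho^b_I\|_1,\qquad \Gamma_B(a)=\|\rho^a_{B^c}-\rho^a_{\le u}\otimes\rho^a_{>v}\|_1 .$$

Given $A,\xi\ge1$ and $0<\gamma\le1$, consider three properties.

**(T) Local time averages.** For every Pauli string $S$ on an interval $I$ and every $r$,
$$\mathbb E\|\bar S-P_{I^r}\bar S\|_2\le A^{|I|}e^{-(r/\xi)^\gamma}.$$

**(C) Clustering.** For every interval $B$,
$$\mathbb E\,\mathrm{Av}\,\Gamma_B(a)\le Ae^{-(|B|/\xi)^\gamma}.$$

**(L) L-bits.** Some unitary $U$ maps the $\sigma^z$ basis to eigenvectors and satisfies, for all $j,\nu,r$,
$$\mathbb E\|\tau_j^\nu-P_{[j-r,j+r]}\tau_j^\nu\|_2\le Ae^{-(r/\xi)^\gamma}.$$

**Theorem 1.**

(a) (L) implies (T) and (C) with the same $\gamma$. Moreover, (T) then holds for all $O\in\mathcal A_I$ with $\|O\|\le1$, with a prefactor independent of $I$.

(b) (T) and (C) imply (L) with exponent $\gamma^2$.

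The new constants depend only on $A,\xi,\gamma$, and not on $N$. In particular, for exponential tails ($\gamma=1$), **(L) is equivalent to (T) and (C)**. In that case the l-bits in (b) have localization length $O(\xi^2\ln 4A)$.

Part (a) is a quantitative form of the argument of Ref. [2]. Part (b) is our main result.

To compare two $*$-algebras, we use

$$d(\mathcal M,\mathcal N)=\sup_{X\in\mathcal M,\ \|X\|\le1}\ \inf_{Y\in\mathcal N}\|X-Y\|_2 .$$

Orthogonal projection onto an algebra does not increase the operator norm, so $d$ obeys the triangle inequality. If $d(\mathcal M,\mathcal N)\le\delta$, then contractions in $\mathcal M$ and in the commutant $\mathcal N'$ commute up to $2\delta$. Averaging over the unitaries of $\mathcal M$ gives

$$d(\mathcal N',\mathcal M')\le2\,d(\mathcal M,\mathcal N).\tag{1}$$

*Proof of Theorem 1(a).* Let $\mathcal F_x$ be generated by the $\tau_j^\nu$ with $j\le x$. Take a contraction $Y\in\mathcal A_{>x+r}$. Its commutator with a $\tau$-Pauli string in $\mathcal F_x$ is bounded by twice the sum of the tails of the factors. Averaging over strings, and arguing likewise on the left, we get

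$$d(\mathcal A_{>x+r},\mathcal F_x'),\ \ d(\mathcal A_{\le x-r},\mathcal F_x)\le\delta,\qquad \mathbb E\delta\le 4A\sum_{k\ge r}e^{-(k/\xi)^\gamma}.$$

Time averaging is a contraction in both norms and preserves every $\mathcal F_x$ and $\mathcal F_x'$. An operator on $(x,y]$ is close to $\mathcal F_{y+r}$ and to $\mathcal F'_{x-r}$, so its time average is too. By (1), the time average is close to $\mathcal A_{\le y+2r}$ and to $\mathcal A_{>x-2r}$. The projections onto these two algebras commute, which gives (T).

For (C), take $B=(x-r,x+r]$. Let $\mathbb S_L$ and $\mathbb S_R$ swap the two sides of $B$ with maximally mixed ancillas. By (1), $\mathbb S_L$ commutes up to $4\delta$ with the unitaries of $\mathcal F_x'$. Averaging over these unitaries gives a contraction $X_L$, within $4\delta$ of $\mathbb S_L$, that acts only on $\mathcal F_x$ and the left ancilla. Define $X_R$ similarly.

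Applied to an eigenstate $a$, the swaps leave the ancillas in the state $\rho^a_{B^c}$. The operator $X_LX_R$ leaves them in a product, because $a$ is a product between $\mathcal F_x$ and $\mathcal F_x'$. The mean trace distance between the two outputs is at most $2\|\mathbb S_L\mathbb S_R-X_LX_R\|_2\le16\delta$. A state close to a product is close to the product of its own marginals, and (C) follows. ∎

## III. Constructing l-bits

We now prove Theorem 1(b). We first factorize the eigenbasis across one cut at one length scale. We then make all cuts and all scales consistent.

Below, $C$ and $c\le1$ are positive universal constants. Given an error $\epsilon$, *small* means at most $C\epsilon^c$, and $\approx$ denotes a small difference in vector or trace norm. Two states *agree on* $I$ if their marginals on $I$ differ by a small amount. We may assume that $\epsilon$ is below a universal threshold, since otherwise the claims are trivial.

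A function of $r$ is *rapid* if it is at most $A'e^{-(r/\xi')^{\gamma^2}}$, with constants depending only on $A,\xi,\gamma$. The construction is done sample by sample, and Jensen's inequality passes the bounds to disorder averages.

### A. Splicing two states

We use Uhlmann's theorem [9] in the following form. If two pure states have marginals within $\epsilon$ on a subsystem, then an isometry on its complement maps one to within $\sqrt\epsilon$ of the other. It is a unitary when the complements coincide.

In particular, if $\Gamma_B(a)\le\epsilon$, there is an isometry $V$ from $B$ into two auxiliary systems $KK'$ with $Va\approx\phi\otimes\chi$. Here $\phi$ lives on $K$ and the sites left of $B$, and $\chi$ lives on $K'$ and the sites right of $B$. We call $V$ a *splitter*. This use of decoupling is familiar from area-law proofs [10].

**Lemma 1.** Let $v-u\ge3s$. Let $a,b$ be pure states with $D_{(u,v]}(a,b)\le\epsilon$. Suppose that $\Gamma_B(a),\Gamma_B(b)\le\epsilon$ for $B=(u,u+s]$, $(v-2s,v-s]$ and $(v-s,v]$. Then:

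(i) for some unitary $L\in\mathcal A_{\le u}$, the state $Lb$ agrees with $a$ on $\le v-s$;

(ii) for all $t\le u$, $\ D_{(t,v-s]}(a,b)\le D_{(t,u+s]}(a,b)+C\epsilon^c$.

*Proof.* Choose a unitary $Z$ on the complement of $(u,v]$ with $Zb\approx a$. Define a channel on the sites $\le u$ by

$$\Phi(X)=\mathrm{Tr}_{>v}\big[Z(X\otimes\rho^b_{>v})Z^\dagger\big],$$

and put $\sigma=\Phi(|b\rangle\langle b|)$. Then $\sigma$ has the same marginal as $b$ on $>u$. Since $b$ clusters across $(v-s,v]$, $\sigma$ also agrees with $a$ on $\le v-s$.

We claim that $\sigma$ is nearly pure. Apply to it the splitter $V_1$ of $b$ on $(u,u+s]$ and the splitter of $a$ on $(v-2s,v-s]$. The result $\sigma'$ lives on three consecutive systems $1,2,3$. Its marginal on $12$ is close to a pure state $\Psi$, as it is for $a$. Its marginal on $23$ is close to a pure state $\Xi$, as it is for $b$. Hence

$$\sigma'\approx\Psi_{12}\otimes\sigma_3'\approx\sigma_1'\otimes\Xi_{23}.$$

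Tracing out system $3$ gives $\Psi\approx\sigma_1'\otimes\Xi_2$. So the top eigenvalue of $\sigma'_1$ is close to $1$, and $\sigma$ is close to a pure state. That state agrees with $b$ on $>u$, so it is close to some $Lb$. This proves (i).

By (i), $a\approx RLb$ for a unitary $R\in\mathcal A_{>v-s}$. Thus $V_1b\approx\phi\otimes\chi$ and $V_1a\approx L\phi\otimes R\chi$. After tracing out the sites $>v-s$, the second factors coincide. Up to a small error, $D_{(t,v-s]}(a,b)$ is therefore the distance between $\phi$ and $L\phi$ on $(t,u]\cup K$. These two marginals are obtained from those on $(t,u+s]$ by one channel, which proves (ii). ∎

### B. Stability under distant perturbations

For an interval $J$, define

$$T_J(a,b)=\langle b|P_J(|a\rangle\langle a|)|b\rangle .$$

This matrix is symmetric and doubly stochastic. Write $\mathrm{Av}_J$ and $\Pr_J$ for averages over pairs with $a$ uniform and $b$ drawn from $T_J(a,\cdot)$. For a conserved Hermitian $F$ with eigenvalues $F(a)$, expanding the square gives

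$$\mathrm{Av}_J|F(a)-F(b)|^2=2\|F-P_JF\|_2^2.\tag{2}$$

**Lemma 2.** Under (T) and (C), $\mathbb E\,\mathrm{Av}_{I^r}D_I(a,b)$ is rapid in $r$, uniformly in the interval $I$.

*Proof.* Let $I=(t,t']$, $J=I^r$ and $r\ge10$. For $y\in I$, let $k>r$ be its distance from $\mathbb Z\setminus J$. Put

$$s=\Big\lceil \frac{k^\gamma}{16\,\xi\ln4A}\Big\rceil,\qquad W=(y-3s,y+s].$$

Then $3s\le k/2$ and $W^{k-3s}\subset J$. Expanding the marginals on $W$ in Pauli strings and using (2) and (T),

$$\mathbb E\,\mathrm{Av}_JD_W\le\sqrt2\,(4A)^{4s}e^{-(k/2\xi)^\gamma}\le\sqrt2\,(4A)^4e^{-k^\gamma/4\xi}.$$

Let $\epsilon_y$ be the sum of $D_W(a,b)$ and the six clustering errors that Lemma 1 requires for this window. Both $a$ and $b$ are uniform, so (C) shows that the mean of $\epsilon_y$ is rapid in $k$.

We now have $D_{(t,y]}\le D_{(t,y-1]}+C\epsilon_y^c$. This follows from Lemma 1(ii) if $t\le y-3s$, and from $(t,y]\subset W$ otherwise. Sum over $y$, noting that each $k$ occurs at most twice. ∎

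For $\gamma=1$, the decay length here is $O(\xi^2\ln4A)$. All later steps change it only by universal factors.

### C. One cut at one scale

Call $\mathcal F$ a *compatible factor of size* $m$ if $\mathcal F=U(M_m\otimes1)U^\dagger$ for a unitary $U$ that maps a product basis to eigenvectors. Its commutant is also compatible. Commuting compatible factors can be put in this form with a common $U$, as one sees by multiplying their matrix units.

**Proposition 3.** Let $12r\le x\le N-12r$, and mark the points $x+jr$ with $|j|\le12$. Let $\epsilon\ge2^{-r}$ bound $\mathrm{Av}_{I^r}D_I$ for all intervals and half-lines with marked endpoints. Let it also bound $\mathrm{Av}\,\Gamma_B$ for all blocks between consecutive marked points. Then there is a compatible factor $\mathcal F$ of size $2^x$ with

$$d(\mathcal A_{\le x-12r},\mathcal F)+d(\mathcal A_{>x+12r},\mathcal F')\le C\epsilon^c .$$

The exact analogue of this statement rests on the Bravyi–Vyalyi decomposition [11]. Here we need errors that do not grow with the dimension.

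*Proof.* In this proof, position $j$ stands for $x+jr$.

**Step 1: Local labels.** A *label* is a function $\ell$ on $\Omega$. Let $Q_t$ project onto its level sets. For an interval $J$, define the *tests* $\hat Q_t=P_JQ_t$. Then

$$\Pr\nolimits_J[\ell(a)\ne\ell(b)]=\sum_t\|Q_t-\hat Q_t\|_2^2=1-\mathrm{Av}\langle a|\hat Q_{\ell(a)}|a\rangle.\tag{3}$$

We call $\ell$ *local in* $J$ if this quantity is small. The property survives enlarging $J$ and forming tuples of boundedly many labels. Tests are positive and sum to $1$. Telescoping therefore shows that, for three labels local in possibly different intervals,

$$\sum_{t_1,t_2,t_3}\|\hat Q_{t_1}\hat Q_{t_2}\hat Q_{t_3}-Q_{t_1}Q_{t_2}Q_{t_3}\|_2^2\quad\text{is small}.\tag{4}$$

The same holds for two labels.

We obtain labels by correlated sampling [12]. Draw independent uniform points $(b_k,u_k)\in\Omega\times[0,1]$. Let $\pi_I(a)$ be the first $b_k$ with $u_k<T_{I^r}(a,b_k)$. Then $\pi_I(a)$ has law $T_{I^r}(a,\cdot)$, and

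$$\Pr[\pi_I(a)\ne\pi_I(b)]\le\|T_{I^r}(a,\cdot)-T_{I^r}(b,\cdot)\|_1\le D_{I^r}(a,b).$$

For each $I$ used below, we can therefore fix a realization in which $\mathrm{Av}\,D_I(a,\pi_I(a))$ is small and $\pi_I$ is local in $I^{2r}$. We combine these labels as follows.

| Label | Components | Local in |
|---|---|---|
| $f$ | $\pi_{\le-6},\ \pi_{(-10,-6]}$ | $\le-4$ |
| $g$ | $\pi_{(-8,-3]},\ \pi_{(-8,8]},\ \pi_{(3,8]}$ | $(-10,10]$ |
| left class $\alpha$ | $f,\ \pi_{(-8,-3]}$ | $\le-1$ |
| left key $\kappa$ | $\pi_{(-10,-6]},\ \pi_{(-8,-3]}$ | $(-12,-1]$ |

The mirror images of $f,\alpha,\kappa$ are $\tilde f,\beta,\tilde\kappa$. A class determines its key.

**Step 2: Typical eigenstates.** By Markov's inequality, there is a set $\Omega_*$, containing all but a small fraction of $\Omega$, whose members have three properties:

- Each agrees with $\pi_I(a)$ on $I$, for the seven intervals $I$ in use.
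- Each has small $\Gamma_B$ on all marked blocks.
- Each passes its own tests for $f,g,\tilde f,\alpha,\beta$ with probability $\approx1$.

From now on we list only classes and keys that occur in $\Omega_*$.

Lemma 1(ii) shows that typical states of the same left class agree on $\le-4$. It also shows that typical states with the same $(f,g,\tilde f)$ agree on $\le7$. They agree on $>6$ too, so a further application shows that they agree on the whole chain. Distinct eigenstates are orthogonal, so $(f,g,\tilde f)$ is injective on $\Omega_*$.

For each key $\kappa$, fix a typical state $e_\kappa$ with that key. Let $\Lambda_\kappa$ be the set of left classes with key $\kappa$, and take $\alpha\in\Lambda_\kappa$. Lemma 1(i) on the window $(-10,-6]$ gives a unitary $L_\alpha\in\mathcal A_{\le-10}$ such that $L_\alpha e_\kappa$ agrees with the typical states of class $\alpha$ on $\le-7$. Lemma 1(ii) on $(-8,-3]$ extends the agreement to $\le-4$. Define $R_\beta\in\mathcal A_{>10}$ symmetrically.

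**Step 3: Spliced states are eigenstates.** For each pair of keys $(\kappa,\tilde\kappa)$, choose classes $(\alpha_0,\beta_0)$ with those keys that share the largest number of typical states. Call this set of states $M_{\kappa\tilde\kappa}$, and its size $n_{\kappa\tilde\kappa}$.

Let $\mathcal S$ consist of all triples $(\alpha,m,\beta)$ with $m\in M_{\kappa(\alpha)\tilde\kappa(\beta)}$. By maximality, $|\mathcal S|\ge|\Omega_*|$. To each triple attach

$$\psi=L_\alpha L_{\alpha_0}^\dagger R_\beta R_{\beta_0}^\dagger\,m,\qquad t=\big(f(\alpha),g(m),\tilde f(\beta)\big).$$

The value $t$ determines the triple. It gives $\alpha$ and $\beta$, hence $\alpha_0$ and $\beta_0$, and then $m$ by Step 2.

The vector $\psi$ agrees with class $\alpha$ on $\le-4$, with $m$ on $(-10,10]$, and with class $\beta$ on $>4$. It therefore passes all three tests for $t$. Writing $G_t$ for the product of these tests, we have $G_t\psi\approx\psi$.

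Let $\Pi_t$ project onto the typical eigenstate with labels $t$, or be zero if there is none. By (4), $\eta=\sum_t\|G_t-\Pi_t\|_2^2$ is small. Since $\|X\|^2\le2^N\|X\|_2^2$, at most $\eta^{1/2}2^N$ values of $t$ have $\|G_t-\Pi_t\|>\eta^{1/4}$.

Discard the corresponding triples. For every remaining triple, $\Pi_t\psi\approx\psi$. So $\psi$ is close, up to a phase, to an eigenstate with labels $t$. Distinct triples give distinct eigenstates, and $|\mathcal S|\ge|\Omega_*|$. This is therefore a bijection between all but small fractions of $\mathcal S$ and of $\Omega$, and it preserves $(\alpha,\beta)$.

**Step 4: Counting dimensions.** Let $p(\alpha,\beta)$ be the law of the classes on $\Omega$. By Step 3, it is $\ell^1$-close to $q(\alpha,\beta)=n_{\kappa\tilde\kappa}/|\mathcal S|$.

By (4), the numbers $\sqrt{p(\alpha,\beta)}=\|Q_\alpha Q_\beta\|_2$ are $\ell^2$-close to $\|\hat Q_\alpha\hat Q_\beta\|_2$. The latter factorize, because the two tests have disjoint supports. Thus $q$ is $\ell^1$-close to a product, and hence to the product $w_\kappa\tilde w_{\tilde\kappa}$ of its own marginals. These marginals depend only on the keys.

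Each listed left class has a test of norm at least $1/2$, and these tests sum to at most $1$ on a space of dimension $2^{x-r}$. So there are at most $2^{x-r+1}$ left classes, and likewise at most $2^{N-x-r+1}$ right classes. Put

$$k_\kappa=\lfloor2^xw_\kappa\rfloor,\qquad \tilde k_{\tilde\kappa}=\lfloor2^{N-x}\tilde w_{\tilde\kappa}\rfloor.$$

The bounds on the numbers of classes control the rounding errors, so $2^{-N}\sum_{\alpha,\beta}|k_\kappa\tilde k_{\tilde\kappa}-n_{\kappa\tilde\kappa}|$ is small.

Name the basis vectors of $\mathbb C^{2^x}$ by pairs $(\alpha,i)$ with $1\le i\le k_\kappa$, leaving a small fraction unnamed. Name those of $\mathbb C^{2^{N-x}}$ by pairs $(\beta,j)$ in the same way. For each pair of keys, match as many pairs $(i,j)$ as possible with distinct $m\in M_{\kappa\tilde\kappa}$.

All but a small fraction of the vectors $|\alpha,i\rangle|\beta,j\rangle$ now correspond to retained triples. Call these vectors *good*. Let $U$ send each good vector to its eigenstate, with the phase chosen so that the image is close to $\psi$. Extend $U$ by any bijection onto the remaining eigenstates, and put $\mathcal F=U(M_{2^x}\otimes1)U^\dagger$.

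**Step 5: Locality of $\mathcal F$.** Take $O\in\mathcal A_{\le-12}$ with $\|O\|\le1$. Define a *fiber* $z$ by fixing $\kappa$, $i$ and the right basis vector, and letting $\alpha$ run over $\Lambda_\kappa$. Let $U_z$ be the restriction of $U$ to this fiber, and put $O_z=U_z^\dagger OU_z$.

For good vectors, the fiber is determined by the label $(\pi_{(-10,-6]},g,\tilde f)$, which is local in $>-12$. For this label,

$$\sum_t\|[O,Q_t]\|_2^2\le4\sum_t\|Q_t-\hat Q_t\|_2^2$$

is small. So $O$ has small Hilbert–Schmidt weight between different fibers. The other basis vectors contribute at most twice their fraction to the squared norm. Hence $\|O-\sum_zU_zO_zU_z^\dagger\|_2$ is small.

In a fiber containing a good vector, $L_{\alpha_0}^\dagger R_\beta R_{\beta_0}^\dagger m$ does not depend on $\alpha$ and agrees with $e_\kappa$ on $\le-10$. It is thus close to $Z_ze_\kappa$ for a unitary $Z_z\in\mathcal A_{>-10}$. In other fibers set $Z_z=1$.

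The unitary $Z_z$ commutes with $L_\alpha$ and with $O$. The isometry $V_z=Z_z^\dagger U_z$ therefore satisfies

$$O_z=V_z^\dagger OV_z,\qquad V_z|\alpha\rangle\approx L_\alpha e_\kappa\ \text{ for good vectors.}$$

For each $\kappa$, let $z_\kappa$ be the fiber that minimizes $\sum_\alpha\|V_z|\alpha\rangle-L_\alpha e_\kappa\|^2$. Then $2^{-N}\sum_z\|V_z-V_{z_\kappa}\|_{\rm HS}^2$ is small, where HS is the unnormalized Hilbert–Schmidt norm. Also $\|O_z-O_{z_\kappa}\|_{\rm HS}\le2\|V_z-V_{z_\kappa}\|_{\rm HS}$.

So $O$ is close to $\sum_zU_zO_{z_\kappa}U_z^\dagger$. This operator acts only on the index $\alpha$, independently of the right basis vector, so it lies in $\mathcal F$. The construction is left-right symmetric, which gives the bound for $\mathcal F'$. ∎

For a compatible factor of size $2^x$, define its error at distance $R$ by

$$w(\mathcal F,R)=d(\mathcal A_{\le x-R},\mathcal F)+d(\mathcal F,\mathcal A_{\le x+R}).$$

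Apply Lemma 2, Proposition 3 with $r=\lfloor R/24\rfloor$, and (1). For all $x$ and $R$, we obtain compatible factors $\mathcal G_{x,R}$ of size $2^x$ with

$$\mathbb E\,w(\mathcal G_{x,R},R)\le\delta(R),\qquad\delta\text{ rapid and nonincreasing}.\tag{5}$$

If $r=0$ or $N\le24r$, any compatible factor will do. Otherwise, for $x<12r$ take a compatible subfactor of the one at $12r$, and argue symmetrically at the right end. For cuts $x\le0$ we use the scalars, and for $x\ge N$ the full algebra.

### D. Nesting two cuts

The next lemma is in the spirit of stability results for almost commuting permutations [13]. It is essential that its error is linear.

**Lemma 4.** Let $\mathcal G,\mathcal K$ be compatible factors of sizes $m,n$, with $mn$ dividing the total dimension. Suppose that $\|[X,Y]\|_2\le\delta$ for all contractions $X\in\mathcal G$ and $Y\in\mathcal K$. Then there is a unitary $W$ with $\|W-1\|_2\le3\delta$ such that $W\mathcal KW^\dagger$ is compatible and commutes with $\mathcal G$.

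*Proof.* The factor $\mathcal G$ provides a label $\alpha(a)\in\mathbb Z_m$ and cyclic shifts $X^s$ of that label, which permute eigenvectors up to phases. Similarly, $\mathcal K$ provides $\beta(a)\in\mathbb Z_n$ and shifts $Y^t$. Commuting $X^s$ with a random $\pm1$ function of $\beta$ gives

$$\Pr\nolimits_a[\beta(X^sa)\ne\beta(a)]\le\delta^2/2,$$

and symmetrically for $Y^t$ and $\alpha$. For uniform $a,s,t$, the labels of $X^sY^ta$ thus equal $(\alpha(a)+s,\beta(a)+t)$ except with probability $\delta^2$. So the law of $(\alpha,\beta)$ is within $\delta^2$ of uniform in total variation.

Let the total dimension be $mnq$. Fix $(\alpha_0,\beta_0)$, and let $M$ be the set of eigenvectors with these labels. List $\min(|M|,q)$ of them as $a_k$.

There are $mq$ eigenvectors with $\beta=\beta_0$. Enumerate them as $v'(s,k)$, taking $v'(s,k)=X^sa_k$ whenever that vector is defined and has $\beta=\beta_0$. Enumerate those with $\alpha=\alpha_0$ as $v(t,k)$, taking $v(t,k)=Y^ta_k$ whenever possible.

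In the eigenbasis $Y^tv'(s,k)$, the factor $\mathcal K$ is the matrix algebra of the index $t$. In the eigenbasis $X^sv(t,k)$, the factor $\mathcal G$ is that of the index $s$. Let $W$ map the first basis to the second. Then $W\mathcal KW^\dagger$ is compatible and commutes with $\mathcal G$.

Average $\|W-1\|_2^2$ over $(\alpha_0,\beta_0)$. Missing vectors $a_k$ contribute at most $4\delta^2$. The two kinds of label mismatch contribute at most $2\delta^2$ each. The remaining terms $\|[X^s,Y^t]a_k\|^2$ contribute at most $\delta^2$. Some choice therefore gives at most $9\delta^2$. ∎

**Corollary 5.** Let $\mathcal G_-\subset\mathcal G_+$ and $\mathcal F$ be compatible, with the size of $\mathcal F$ between the other two. Then $\mathcal F$ can be conjugated by a unitary $W$ to a compatible factor lying exactly between $\mathcal G_-$ and $\mathcal G_+$, with

$$\|W-1\|_2\le C\,[d(\mathcal G_-,\mathcal F)+d(\mathcal F,\mathcal G_+)].$$

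*Proof.* Apply Lemma 4 to $\mathcal G_-$ and $\mathcal F'$, obtaining $\mathcal F_1\supset\mathcal G_-$. Then apply it inside $\mathcal G_-'$, with its induced basis, to $\mathcal G_+'$ and $\mathcal F_1\cap\mathcal G_-'$. The second unitary commutes with $\mathcal G_-$, so the first inclusion survives. ∎

We say that $\mathcal F$ has been *moved by* $\|W-1\|_2$. Such a move changes any distance $d$ involving $\mathcal F$ by at most $2\|W-1\|_2$.

### E. All scales and all cuts

**One cut at all scales.** Fix $x$, put $R_k=3^k$, and start from $\mathcal F^{0}=\mathcal G_{x,1}$. At step $k\ge1$, take $\mathcal G_\pm=\mathcal G_{x\pm2R_k,R_k}$. By (5) and Corollary 5, moving $\mathcal G_+$ by at most $C\delta(R_k)$ on average makes it contain $\mathcal G_-$. Now move $\mathcal F^{k-1}$ to a factor $\mathcal F^k$ between them.

The new factor inherits its error from $\mathcal G_\pm$:

$$\mathbb E\,w(\mathcal F^k,R_{k+1})\le C\delta(R_k),$$

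with a constant that does not grow with $k$. The same bound at the previous step shows that the move has mean size at most $C\delta(R_{k-1})$.

Stop when $R_k\ge N$ and call the result $\mathcal F_x^*$. Summing the later moves gives

$$\mathbb E\,w(\mathcal F^*_x,R_{k+1})\le C\sum_{j\ge k}\delta(R_j).$$

So a single factor satisfies $\mathbb E\,w(\mathcal F_x^*,R)\le\delta_1(R)$ for all $R$, with $\delta_1$ rapid and nonincreasing.

**All cuts.** Say that $x$ has level $n$ if $2^n$ is the largest power of two dividing it. Treat the cuts $0<x<N$ in order of decreasing level. When we reach $x$, the factors $\mathcal F_{x\pm2^n}$ are already fixed and nested. Move $\mathcal F_x^*$ to a factor $\mathcal F_x$ between them.

Let $\mu_n$ be the largest mean move at levels $\ge n$. For $n\ge1$, compare neighboring factors through the physical cuts at $x\pm2^{n-1}$. Corollary 5 gives $\mu_n\le C[\delta_1(2^{n-1})+\mu_{n+1}]$, and hence

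$$\mu_n\le\sum_{k\ge0}C^{k+1}\delta_1(2^{n+k-1}).$$

This is rapid in $2^n$.

We now have a chain $\mathcal F_0\subset\mathcal F_1\subset\dots\subset\mathcal F_N$ of compatible factors. The algebras $\mathcal F_j\cap\mathcal F_{j-1}'$ are commuting compatible factors of size $2$. A common $U$ identifies them with the spins and defines the l-bits $\tau_j^\nu$.

Finally, fix $j$ and $R\ge8$, and choose $2^n\in(R/8,R/4]$. Let $y_-<j\le y_+$ be consecutive multiples of $2^n$. Then $\tau_j^\nu\in\mathcal F_{y_+}\cap\mathcal F_{y_-}'$. By (1), its mean distances from $\mathcal A_{\le j+R}$ and $\mathcal A_{\ge j-R}$ are at most $C[\mu_n+\delta_1(\lfloor R/2\rfloor)]$. The two projections commute, so (L) follows.

The sample-wise bounds define a nonempty compact set of unitaries that depends measurably on $H$, so $U$ can be chosen measurably. This proves Theorem 1(b). ∎

## IV. Physical interpretation

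For $S=\sigma_i^z$, the square of the norm in (T) is exactly the partial-norm deficit $\delta\mathcal N(r)$ computed in Ref. [2]. Condition (C) follows from decay of the eigenstate mutual information across a buffer, by Pinsker's inequality. Neither condition involves labels or phases of eigenstates.

Lemma 2 has an operational meaning. Prepare an eigenstate, randomize all spins outside $I^r$, and measure the energy. The state on $I$ is then almost unchanged. Together with clustering, this stability is what forces l-bits to exist.

Neither hypothesis can be dropped:

- In the joint eigenbasis of the $\sigma_j^z\sigma_{j+1}^z$ and $\prod_j\sigma_j^x$, every Pauli string has $\bar S=S$ or $\bar S=0$. So (T) holds, but these cat states violate (C).
- Take the product basis in which spin $1$ is quantized along $z$ or $x$ according to the value of $\sigma_N^z$. Then (C) holds, but $\bar\sigma_1^z=\sigma_1^z(1+\sigma_N^z)/2$ violates (T).

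By Theorem 1(a), neither basis has l-bits.

In a disordered chain, the bounds are required only on average, so individual samples may contain large resonant regions. Stretched-exponential averaged tails, as obtained in Ref. [5], fall within the scope of the theorem.

## V. Constructing integrals of motion without l-bits

The rigorous l-bit results of Refs. [5,6] are stated in operator norm. In that norm the converse fails, even when clustering is exact.

**Theorem 2.** Put $\eta_r=24\pi\,2^{-r}$. On $n$ cells of four spins, there is a random Hamiltonian with commuting, exponentially decaying terms and almost surely simple spectrum. Its eigenstates are products over the cells, and it has the following properties.

(a) If $O$ acts on cells $i,\dots,j$, then $\bar O$ is within $\eta_r\|O\|$, in operator norm, of an operator on cells $i,\dots,j+r$.

(b) If $\tau\ne\pm1$ is a conserved Hermitian operator with $\tau^2=1$, then $\|\tau-O\|\ge1-\eta_r$ for every $O$ that acts trivially on the last $r$ cells.

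The zero operator is at distance $1$ from $\tau$, so (b) says that $\tau$ is essentially as nonlocal as possible.

The idea of connecting eigenvalue branches by rotating their eigenvectors comes from non-standard diagonals in $C^*$-algebras [14]. The new feature here is uniform exponential locality on a spin chain.

*Proof.* **The basis.** Let $Y$ be the edge graph of a tetrahedron, with each edge divided into three unit segments. It has 16 vertices and diameter 6. The vertices $m$ label a basis $|m\rangle$ of one cell.

Color the six long edges with three colors, giving opposite edges the same color. Give the two outer segments of each long edge its color, and the middle segment a different one. Segments meeting at a vertex then have different colors.

Fix a corner $o$. The three long edges that avoid $o$ have different colors. Call them *active*, and parametrize each by $t\in[0,3]$.

For $y\in Y$, we define points $\Theta_m(y)\in Y$ and a basis $\mathcal B(y)$ of the cell. Suppose that $y$ lies at parameter $t$ on an active edge. For each segment $\{m,m'\}$ of that edge's color:

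- Let $\Theta_m(y)$ be the point of the segment at distance $\frac12\min(t,1,3-t)$ from $m$, and likewise for $m'$.
- For $1\le t\le2$, both points sit at the midpoint. In this range, rotate the pair $|m\rangle,|m'\rangle$ through the angle $\pi(t-1)/2$.

In all other cases, $\Theta_m(y)=m$ and $|m\rangle$ is unchanged.

Up to signs and order, $\mathcal B(y)$ is continuous and rotates at rate at most $\pi/2$. Each $\Theta_m$ is $\frac12$-Lipschitz, and their images cover $Y$. A vector $e\in\mathcal B(y)$ mixes only states $|m\rangle$ with the same value of $\Theta_m(y)$. Call this value $\Theta(e,y)$.

Starting from $y_{n+1}=o$, choose successively

$$e_k\in\mathcal B(y_{k+1}),\qquad y_k=\Theta(e_k,y_{k+1}),\qquad k=n,\dots,1.$$

The $16^n$ products $e_1\otimes\dots\otimes e_n$ form an orthonormal basis. Let $\mathcal E$ denote dephasing in this basis. Take

$$H=\sum_k\mathcal E(h_k),$$

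where the $h_k$ are independent Hermitian operators on single cells, each with a density on the unit ball. Two different basis states differ on some cell, so their energy difference is a nonzero linear function of the $h_k$. The spectrum is thus almost surely simple, and $\bar O=\mathcal E(O)$. The decay of the terms of $H$ follows from (a).

**Proof of (a).** By induction, $e_{j+1}\otimes\dots\otimes e_n$ is a superposition of standard states $|m_{j+1}\dots m_n\rangle$ that all satisfy $\Theta_{m_{j+1}}\circ\dots\circ\Theta_{m_n}(o)=y_{j+1}$. The level sets of $y_{j+1}$ therefore span the same subspaces in both bases. This gives

$$\bar O=\sum_{m_{j+1},\dots,m_n}F\big(\Theta_{m_{j+1}}\circ\dots\circ\Theta_{m_n}(o)\big)\otimes|m_{j+1}\dots m_n\rangle\langle m_{j+1}\dots m_n| ,$$

where $F(y)$ is $O$ dephased in the basis of cells $i,\dots,j$ generated from $y_{j+1}=y$.

Move $y$ at unit speed and follow the basis vectors continuously. Then $y_{k+1}$ moves at speed at most $2^{-(j-k)}$. The unitary $V$ whose columns are the basis vectors is a product of controlled one-cell rotations. Hence

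$$\|\dot V\|\le\frac\pi2\sum_{k\le j}2^{-(j-k)}\le\pi,\qquad\|\dot F\|\le4\pi\|O\|.$$

Replacing the argument of $F$ by $\Theta_{m_{j+1}}\circ\dots\circ\Theta_{m_{j+r}}(o)$ changes it by at most $6\cdot2^{-r}$. This proves (a).

**Connectedness.** Let $Y_j$ be the set of tuples $(e_1,\dots,e_j;y)$ generated from an arbitrary $y_{j+1}=y\in Y$, with vectors taken up to sign. It is a covering space of $Y$. We show by induction that it is connected, starting from $Y_0=Y$.

Let $y$ run from $o$ along an inactive edge, across one active edge, and back to $o$. For each segment $\{m,m'\}$ of that color, the vector $|m\rangle$ is carried to $\pm|m'\rangle$, while its position $\Theta$ traverses the segment. Concatenating such loops, we can make $\Theta(e_j,y)$ trace any path of segments.

A point of $Y_j$ consists of $(e_j,y)$ and a point $\omega\in Y_{j-1}$ lying over $\Theta(e_j,y)$. It can be joined to a point with $y=o$ and $e_j=|o\rangle$, so that $\omega$ lies over $o$.

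By induction, any two such $\omega$ are joined by a path in $Y_{j-1}$. Its projection to $Y$ is homotopic to a closed path of segments. Making $\Theta(e_j,y)$ trace that path carries one $\omega$ to the other and returns $(e_j,y)$ to $(|o\rangle,o)$. So $Y_j$ is connected.

**Proof of (b).** Let $O$ be Hermitian and act on the first $j=n-r$ cells. Its expectation value in $e_1\otimes\dots\otimes e_j$ is a continuous function on $Y_j$, so its range is an interval. It varies at rate at most $2\pi\|O\|$ as $y$ moves.

The eigenvalues of $\bar O$ are the values of this function over the points $\Theta_{m_1}\circ\dots\circ\Theta_{m_r}(o)$. Because the images of the $\Theta_m$ cover $Y$, every $y$ is within $6\cdot2^{-r}$ of such a point. Consecutive eigenvalues of $\bar O$ therefore differ by at most $\eta_r\|O\|$.

Suppose that $\|\tau-O\|=\delta<1$. We may take $O$ Hermitian, and then $\|O\|\le2$ and $\|\tau-\bar O\|\le\delta$. So $\bar O$ has a spectral gap of length at least $2(1-\delta)$. Hence $2(1-\delta)\le2\eta_r$, which proves (b). ∎

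This chain satisfies (T) and (C). By Theorem 1, it has a complete set of l-bits with exponential Hilbert–Schmidt tails. By Theorem 2, those located far from the right end have operator-norm tails of nearly maximal size. The two notions of localization are therefore inequivalent.

## VI. Conclusions and outlook

We have turned the implication of Ref. [2] into an equivalence. In one dimension, local time averages and clustering eigenstates produce exact l-bits, including the flip operators, at any finite localization length. In operator norm, time averaging is strictly more general: it yields local integrals of motion in a chain that has no localized two-valued conserved quantity.

Theorem 1 does not decide whether the random-field XXZ chain is localized in the thermodynamic limit. It reduces that question, in the sense of (L), to two properties that require no labeling of eigenstates. The construction uses the full eigenbasis, and we make no claim about its efficiency. It remains open whether the loss from $\xi$ to $\xi^2$ is necessary, and whether the obstruction of Theorem 2 can occur with strictly finite-range interactions.
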